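\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nuc}{\mathcal{N}}
\newcommand{\Loops}{\mathcal{L}}
\newcommand{\OS}{\mathrm{OS}}

\title{R\"over--Nekrashevych Groups have Solvable Conjugacy Problem for Bounded Automata, but not for all Abelian Contracting Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

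\section{Introduction}

In this paper we solve the conjugacy problem in the R\"over--Nekrashevych group $V(G)$ of every group $G$ generated by a bounded automaton, and we show that this problem can be unsolvable when $G$ is a contracting abelian group.
The group $V(G)$ is obtained by adjoining a self-similar group $G$ to a Higman--Thompson group.
The construction is due to Scott, R\"over and Nekrashevych \cite{Scott,Rover,Nek04}.
When $G$ is the first Grigorchuk group it gives R\"over's finitely presented simple group, and $V(G)$ is finitely presented for every finitely generated contracting $G$ \cite{Nek18}.

For trivial $G$ the conjugacy problem is solved in \cite{Higman,BDR,BM14}, and certain finite groups $G$ are treated in \cite{Aroca}.
Scott used groups of affine transformations to obtain an unsolvable case \cite{Scott}.
Conjugacy in the ambient group of all almost automorphisms is described in \cite{GL}, and conjugacy in the group of all bounded automorphisms of the tree is decided in \cite{BBSZ}.
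We know of no published algorithm for $V(G)$ with $G$ infinite, even for R\"over's group.

Our starting point is Tarocchi's solution of the conjugacy problem in topological full groups of edge shifts \cite{Tar25}.
There, the periodic part of an element is recorded as a sum of \textit{loops}, each with a color and a winding number, and comparing periodic parts becomes the word problem of a commutative semigroup.
We color loops by conjugacy classes of $G$ and obtain a monoid $\Loops(G)$.
In \cite{Tar25} the relations preserve winding numbers, which reduces everything to finitely presented semigroups.
Here they multiply winding numbers, and the outcome depends on how freely they do so.
For a finitely generated contracting group $G$ we prove the following.
\begin{itemize}
\item The conjugacy problem of $V(G)$ is Turing equivalent to the word problem of $\Loops(G)$ (Theorem~\ref{thm:equivalence}).
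\item Both problems are solvable if each element of $G$ has a finite orbit-signalizer and has its orbit lengths in finitely many geometric progressions (Theorem~\ref{thm:solvable}).
This covers all groups generated by bounded automata, all contracting torsion groups and, over the binary alphabet, all contracting groups with finite orbit-signalizers.
\item The hypothesis on orbit lengths cannot be dropped: both problems are unsolvable for some abelian contracting group with finite orbit-signalizers (Theorem~\ref{thm:unsolvable}).
\end{itemize}
Our algorithm never has to decide conjugacy in $G$ itself, while in the unsolvable example conjugacy in $G$ is just equality.

In \cite{Tar25} the semigroup of loops is credited to ideas from a work in progress, for which Aroca, Belk and Matucci are thanked and which appears to concern the present groups.
We have not seen that work, and it may overlap with our positive results, for instance for R\"over's group.
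The graph of orbits on which $\Loops(G)$ is built comes from \cite{BBSZ}, and it is used in \cite{BaMi} to show that the order problem for contracting groups is unsolvable.
The latter paper stores the counters of a machine in exponents of group elements, whereas we store them in winding numbers.

\subsection{Notation and conventions}

Groups act on the right, and $0\in\N$.
We fix a finite alphabet $X$ with $d\geq2$ letters, and write $X^*$ and $X^\omega$ for the sets of finite and infinite words.
The \textbf{cylinder} of $u\in X^*$ is $uX^\omega$.
For a set $H$, we denote by $\N[H]$ and $\Z[H]$ the free commutative monoid and the free abelian group on $H$.
A \textbf{geometric progression} is a set $\{cm^k\mid k\in\N\}$ with $c,m$ positive integers.

\section{R\"over--Nekrashevych groups}

This section introduces the groups and splits each of their elements in two.

\subsection{Self-similar groups}

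The \textbf{section} $g|_u$ of an automorphism $g$ of the tree $X^*$ is defined by $(uw)g=(ug)(w\,g|_u)$, so that $(gh)|_u=g|_u\,h|_{ug}$.
A group $G$ of automorphisms is \textbf{self-similar} if it is closed under taking sections.
It is \textbf{contracting} if moreover there is a finite set $\Nuc\subseteq G$, closed under sections, such that each $g\in G$ has $g|_u\in\Nuc$ for all long enough words $u$.

From now on $G$ is finitely generated and contracting.
Each of its elements has finitely many sections, so it is given by a finite automaton, and the word problem of $G$ is solvable.

If the $g$-orbit of $u$ has length $\ell$, then for all $k\in G$ we have
\begin{equation}\label{eq:conj}
(k^{-1}gk)^\ell|_{uk}=(k|_u)^{-1}\,(g^\ell|_u)\,(k|_u).
\end{equation}
The elements $g^\ell|_u$, for $u\in X^*$, form the \textbf{orbit-signalizer} $\OS(g)$ of \cite{BBSZ}.
Those with $u\in X$ will be called the \textbf{children} of $g$.
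The set $\OS(g)$ is the smallest one that contains $g$ and is closed under taking children, so it can be computed when it is finite.

\subsection{The group $V(G)$}

\begin{definition}
Let $h$ be a homeomorphism between open subsets of $X^\omega$.
It is \textbf{rigid} on a word $u$ if there are $u'\in X^*$ and $g\in G$ such that $(u\xi)h=u'(\xi g)$ for all $\xi\in X^\omega$.
We then write $uh=u'$ and call $g$ the \textbf{label} of $h$ on $u$.
We call $h$ a \textbf{$G$-map} if every point of its domain has a prefix on which $h$ is rigid.
The \textbf{R\"over--Nekrashevych group} $V(G)$ consists of the $G$-maps from $X^\omega$ onto itself.
\end{definition}

Rigidity on $u$ implies rigidity on every extension of $u$.
The \textbf{shift} of $h$ at a point is $|uh|-|u|$, where $u$ is any prefix of the point on which $h$ is rigid.
Shifts add under composition.

A $G$-map with clopen domain is described by a finite table of triples $(u,u',g)$.
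Tables can be composed, inverted, restricted to clopen sets, compared, and evaluated at eventually periodic points.
If $h$ is rigid on $u$, this can be confirmed by searching for $u'$ and $g$.

\subsection{Elliptic and hyperbolic parts}

Let $f\in V(G)$.
The rule $u\mapsto uf$ is a partial injection of $X^*$, defined outside a finite set.
A word is \textbf{periodic} if it lies on a cycle of this partial injection.
The \textbf{elliptic part} $E(f)$ is the set of points with a periodic prefix, and the \textbf{hyperbolic part} $W(f)$ is its complement.
Both sets are invariant under $f$.

A periodic point $p$ of period $k$ is \textbf{attracting} if $f^k$ has positive shift at $p$.
The \textbf{basin} $B(O)$ of its orbit $O$ is the set of points whose forward orbit converges to $O$.
It is open, being the union of the $f$-translates of any small cylinder around $p$.
\textbf{Repelling} points and their basins are defined in the same way using $f^{-1}$.
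If a power $f^k$ with $k>0$ maps a word $u$ rigidly to a proper extension of $u$, then $uX^\omega$ contains an attracting point and lies in the basin of its orbit.

The next statement is known for almost automorphisms \cite{GL}, and it corresponds to the division into a loop part and a split-merge part in \cite{Tar25}.
We include a proof, in the spirit of \cite{Higman}, since we need an effective version.

\begin{proposition}\label{prop:parts}
Let $f\in V(G)$.
\begin{enumerate}
\item There are finitely many attracting and repelling points, and they are eventually periodic words.
\item The attracting basins have union $W(f)\setminus\{\text{repelling points}\}$, and the repelling basins have union $W(f)\setminus\{\text{attracting points}\}$.
\item The set $E(f)$ is clopen and has a finite partition into cylinders that $f$ permutes rigidly.
\end{enumerate}
Such a partition and the attracting and repelling points can be computed from $f$.
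\end{proposition}

\begin{proof}
Let $D$ be the finite set of words on which $f$ is not rigid.
Call a word \textit{stable} if the partial injection can be iterated on it forever.
Extensions of stable words are stable.
The unstable words lie in finitely many backward orbits $w_0,w_1,\dots$, where $w_0\in D$ and $w_{i+1}f=w_i$.

Suppose that $\xi$ has no stable prefix.
Then infinitely many of its prefixes lie in one such backward orbit.
Among them are $w_i$ and $w_j$ with $i<j$ and $|w_i|<|w_j|$.
As $f^{i-j}$ maps $w_i$ rigidly to $w_j$, there is a repelling point with prefix $w_i$.
Each $w_l$ with $l\geq i$ is a prefix of a point of its orbit $O$.
Hence every point with infinitely many prefixes among the $w_l$ belongs to $O$, and in particular $\xi$ does.
Conversely, a repelling point has no stable prefix, since iterating $f$ on such a prefix would produce words of negative length.
So the repelling points are exactly those without a stable prefix, and they are finitely many.

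Now let $\xi$ be a point that is not repelling, and let $m_n$ be the shortest stable prefix of $\xi f^n$.
Then $m_{n+k}$ is a prefix of $m_nf^k$ for all $k\geq0$.
If the empty word is stable then it is periodic and $\xi\in E(f)$, so assume that it is not.
Write $m_n=wx$ with $x\in X$.
Since $w$ is unstable, $wf^j\in D$ for some $j\geq0$, and then $m_{n+j}=m_nf^j\in DX$.
Thus $m_n$ lies in the finite set $DX$ infinitely often, and $m_n=m_{n+k}$ for some $n$ and some $k>0$.
Either $m_nf^k=m_n$ and $\xi\in E(f)$, or $m_nf^k$ properly extends $m_n$ and $\xi$ lies in an attracting basin.

The same arguments apply to $f^{-1}$.
The shifts of the powers of $f$ are bounded at a point of $E(f)$ and unbounded at a point of a basin, so basins are disjoint from $E(f)$.
The only periodic points in a basin $B(O)$ are those of $O$.
This proves (2), and shows that $W(f)$ is open.
Hence the open set $E(f)$ is compact.
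Cover it by finitely many cylinders of periodic words, close this family under $f$, and keep the maximal cylinders.
This gives (3).

Suppose that $f^k$ maps $u$ rigidly to $uv_0$, with $v_0$ non-empty and with label $g_0$.
Its fixed point in $uX^\omega$ is $uv_0v_1v_2\cdots$, where $v_{i+1}=v_ig_i$ and $g_{i+1}=g_i|_{v_i}$.
The pairs $(v_i,g_i)$ range over a finite set, so this point is eventually periodic and can be computed.
This completes (1).

Finally, search for a finite cover of $X^\omega$ by cylinders of periodic words and by $f$-translates of cylinders $uX^\omega$ such that some power of $f$ maps $u$ rigidly to a proper extension.
Such a cover exists by compactness.
It determines $E(f)$, a partition as in (3), and all attracting and repelling orbits.
\end{proof}

\begin{remark}\label{rmk:parts}
Conjugation in $V(G)$ preserves attracting points, repelling points and basins.
Hence $f$ and $f'$ are conjugate in $V(G)$ if and only if their elliptic parts are conjugate by a $G$-map $E(f)\to E(f')$ and their hyperbolic parts are conjugate by a $G$-map $W(f)\to W(f')$.
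\end{remark}

\section{Loops and conjugacy classes}

We now encode elliptic parts in a commutative monoid, and we show that hyperbolic parts can always be compared.

\subsection{Graph monoids}

Let $\Gamma$ be a countable directed graph in which each vertex emits a finite, non-zero number of edges.
For a vertex $x$, let $\Phi(x)$ be the sum of the endpoints of these edges, and extend $\Phi$ additively.
The \textbf{graph monoid} $M(\Gamma)$ is the commutative monoid generated by the vertices subject to the relations $x=\Phi(x)$.
A \textbf{descendant} of a formal sum of vertices is obtained from it by finitely many \textbf{expansions}, each of which replaces one summand $x$ by $\Phi(x)$.
In $M(\Gamma)$ we write $a\leq b$ if $b=a+z$ for some $z$.

\begin{theorem}[{\cite[Lemma 4.3 and Theorem 6.3]{AMP}}]\label{thm:AMP}
Two formal sums are equal in $M(\Gamma)$ if and only if they have a common descendant.
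Moreover, $M(\Gamma)$ is separative: if $a+c=b+c$, $c\leq na$ and $c\leq nb$ for some $n$, then $a=b$.
\end{theorem}

This form of separativity is one of the equivalent ones in \cite[Lemma 2.1]{AGOP}.
For a formal sum $u$, let $H_u$ be the set of vertices that can be reached from its summands, including the summands themselves.

\begin{lemma}\label{lem:criterion}
Two formal sums $u$ and $v$ are equal in $M(\Gamma)$ if and only if both of the following hold.
\begin{itemize}
\item[(a)] Every infinite path starting at a summand of $u$ meets $H_v$, and every infinite path starting at a summand of $v$ meets $H_u$.
\item[(b)] $u-v\in(1-\Phi)\,\Z[H_u\cup H_v]$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $u$ and $v$ have a common descendant $w$.
An infinite path starting at a summand of $u$ passes through a summand of each descendant of $u$, and the summands of $w$ lie in $H_v$.
By symmetry this gives (a).
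Each expansion on the way to $w$ adds $(\Phi-1)x$ with $x\in H_u\cup H_v$, which gives (b).

Conversely, assume (a) and (b).
By K\"onig's lemma, $u$ has a descendant in $\N[H_v]$.
Each $x\in H_v$ satisfies $x\leq v$, so $u\leq nv$ for some $n$, and likewise $v\leq nu$.
Write $u-v=(1-\Phi)(z-z')$ with $z,z'\in\N[H_u\cup H_v]$.
Then $u+c=v+c$ in $M(\Gamma)$ for $c=z+z'$.
Since $c$ is bounded by a multiple of $u+v$, it is bounded by a multiple of $u$ and by a multiple of $v$.
Separativity gives $u=v$.
\end{proof}

\subsection{The loops monoid}

\begin{definition}
A \textbf{loop} $L(g,n)$ consists of the conjugacy class in $G$ of an element $g$ and of a \textbf{winding number} $n\geq1$.
The \textbf{loops monoid} $\Loops(G)$ is the commutative monoid generated by all loops subject to
\begin{equation}\label{eq:loops}
L(g,n)=\sum_{c}L\big(g^{|c|}|_{x_c},\,n|c|\big),
\end{equation}
where $c$ ranges over the orbits of $g$ on $X$ and $x_c\in c$.
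\end{definition}

By \eqref{eq:conj}, the right-hand side depends neither on the representative $g$ nor on the letters $x_c$.
Thus $\Loops(G)$ is a graph monoid.
Its \textbf{word problem} asks whether two sums of loops, with elements of $G$ given as words in generators, are equal.

\begin{example}
For the binary adding machine $a$, relation \eqref{eq:loops} reads $L(a,n)=L(a,2n)$.
So a single element of $\Loops(G)$ may have representatives with arbitrarily large winding numbers.
\end{example}

Let $P$ be a finite partition of $E(f)$ into cylinders that $f$ permutes rigidly.
To a cycle of length $n$ in $P$ we assign the loop $L(g,n)$, where $g$ is the label of $f^n$ on any word of the cycle.
Let $\Lambda(f)\in\Loops(G)$ be the sum of these loops.

\begin{proposition}\label{prop:elliptic}
The element $\Lambda(f)$ does not depend on $P$.
The elliptic parts of $f$ and $f'$ are conjugate by a $G$-map if and only if $\Lambda(f)=\Lambda(f')$.
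\end{proposition}

\begin{proof}
Subdividing each cylinder of one cycle into $d$ cylinders gives another rigidly permuted partition, and it expands the corresponding loop as in \eqref{eq:loops}.
Two rigidly permuted partitions have a rigidly permuted common refinement, formed by the non-empty intersections of their members.
If this refinement properly subdivides a cylinder of $P$, it properly subdivides all cylinders of the same cycle.
So it is reached from $P$ by repeatedly subdividing cycles, which proves the first claim.

Let $h$ conjugate the elliptic parts.
Subdivide $P$ until $h$ is rigid on all its members.
Then $f'$ permutes $Ph$ rigidly, with the same cycle lengths and with conjugate labels, so $\Lambda(f)=\Lambda(f')$.

Conversely, let $\Lambda(f)=\Lambda(f')$.
By Theorem~\ref{thm:AMP}, after subdividing we can match the cycles of $f$ with those of $f'$ so that matched cycles have the same loop.
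Take matched cycles of length $n$ through $u$ and $u'$, with labels $g$ and $k^{-1}gk$.
Define $h$ on $uX^\omega$ by $u\xi\mapsto u'(\xi k)$, and on the $f^i$-translate of this cylinder by $f^{-i}hf'^{\,i}$, for $0<i<n$.
Doing this for all cycles gives a $G$-map with $fh=hf'$.
\end{proof}

\subsection{Comparing hyperbolic parts}

A conjugator between hyperbolic parts is determined by its germs at the attracting and repelling points, and contraction leaves few possible germs.
This use of germs follows the pattern known for Thompson's group $F$ \cite{KM,BM14}.

\begin{lemma}\label{lem:germs}
Let $p,p'\in X^\omega$ be eventually periodic and let $\delta\in\Z$.
The $G$-maps sending $p$ to $p'$ with shift $\delta$ have finitely many germs at $p$, and representatives can be computed.
Equality of germs at $p$ is decidable.
\end{lemma}

\begin{proof}
Write $p=uv^\omega$ and $p'=u'v'^{\,\omega}$ with $|u'|-|u|=\delta$ and $|v|=|v'|$.
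Let $\Nuc_0$ be the set of $g\in\Nuc$ with $v^\omega g=v'^{\,\omega}$.
The map $\varphi(g)=g|_v$ sends $\Nuc_0$ to itself.
By contraction, each germ in question maps $uv^j$ rigidly to $u'v'^{\,j}$ with a label $g\in\Nuc_0$, for some $j$.
Increasing $j$ by one replaces $g$ by $\varphi(g)$, so we may assume that $g$ lies on a cycle of $\varphi$.
Then $g=\varphi^j(g_0)$ for some $g_0\in\Nuc_0$, and the germ is that of $u\xi\mapsto u'(\xi g_0)$.

Two $G$-maps have the same germ at $p$ if and only if they send $p$ to the same point, have the same shift at $p$, and have the same label on some long prefix $uv^j$.
The pair of labels is an eventually periodic function of $j$, so this can be decided.
\end{proof}

\begin{proposition}\label{prop:hyperbolic}
Given $f,f'\in V(G)$, one can decide whether their hyperbolic parts are conjugate by a $G$-map.
\end{proposition}

\begin{proof}
Let $O$ be an attracting or repelling orbit of $f$, and fix $p\in O$.
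Its \textit{signed period} $k$ is $|O|$ if $O$ is attracting and $-|O|$ otherwise, so that $f^k$ has positive shift at $p$.
A \textit{local conjugacy} at $O$ is a germ $\gamma$ of a $G$-map at $p$ such that $p'=p\gamma$ lies in an attracting or repelling orbit $O'$ of $f'$ of signed period $k$, and such that $f^k\gamma=\gamma f'^{\,k}$ as germs.

Choose a cylinder $U$ around $p$ on which $f^k$ is rigid and this equality holds, and such that $U,Uf,\dots,Uf^{|k|-1}$ are disjoint.
For $\xi\in B(O)$ put
\[
\xi h_\gamma=\xi f^n\gamma f'^{\,-n},\qquad\text{where }\xi f^n\in U.
\]
Two admissible values of $n$ differ by a multiple of $k$, so they give the same point.
Thus $h_\gamma$ is the unique extension of $\gamma$ to $B(O)$ with $fh_\gamma=h_\gamma f'$.
It is a $G$-map onto $B(O')$, whose inverse is built in the same way from $\gamma^{-1}$, and it can be computed on any compact open subset of $B(O)$.

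Call $\gamma$ \textit{normalized} if its shift lies in $[0,\delta')$, where $\delta'>0$ is the shift of $f'^{\,k}$ at $p'$.
By Lemma~\ref{lem:germs}, the normalized local conjugacies form a finite computable list.
Every local conjugacy is a normalized one followed by a power of $f'$.
Hence a conjugator $W(f)\to W(f')$ restricts on each basin $B(O)$ to
\begin{equation}\label{eq:local}
h_{\gamma_O}f'^{\,j_O},\qquad\gamma_O\text{ normalized},\quad j_O\in\Z,
\end{equation}
and the induced map $O\mapsto O'$ is a bijection between the attracting and repelling orbits of $f$ and those of $f'$.

Conversely, suppose that maps \eqref{eq:local} induce such a bijection and agree on the overlaps of their domains.
They glue to an equivariant map from $W(f)$ onto $W(f')$.
It is injective by Proposition~\ref{prop:parts}(2), since it matches the disjoint attracting basins bijectively and does the same with the repelling points.
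So it is a conjugating $G$-map.

There are finitely many choices for the germs $\gamma_O$.
Fix one, and write $h_O$ for $h_{\gamma_O}$.
It remains to decide whether suitable integers $j_O$ exist.
Overlaps only occur between an attracting orbit $O$ and a repelling orbit $R$.
With $U$ and $k$ as above, every orbit in $B(O)\setminus O$ meets the clopen set $U\setminus Uf^k$.
This set is partitioned by the repelling basins, each of which is an increasing union of computable clopen sets.
So $K=(U\setminus Uf^k)\cap B(R)$ is clopen and computable.
By equivariance, the two maps agree on $B(O)\cap B(R)$ if and only if
\[
h_Of'^{\,c}=h_R\ \text{ on }K,\qquad\text{where }c=j_O-j_R.
\]
If $K$ is empty there is no condition.
Otherwise, the compact sets $Kh_O$ and $Kh_R$ contain no attracting or repelling point.
Choose a clopen neighborhood of the attracting points of $f'$ that is mapped into itself by $f'$ and misses $Kh_R$.
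Iterating $f'$ until $Kh_O$ is carried into it, we find an upper bound for $c$.
The repelling points give a lower bound in the same way.
Testing the remaining values, we compute the finite set of admissible $c$.
We are left with finitely many systems of equations of the form $j_O-j_R=c$, whose solvability over $\Z$ is decidable.
\end{proof}

\subsection{A partial algorithm}

Remark~\ref{rmk:parts} and Propositions~\ref{prop:elliptic} and~\ref{prop:hyperbolic} combine into the following procedure.

\begin{algorithm}\label{alg:main}
Let $f,f'\in V(G)$.
\begin{description}
\item[Step 1:] Compute their elliptic and hyperbolic parts by Proposition~\ref{prop:parts}.
\item[Step 2:] Compare the hyperbolic parts by Proposition~\ref{prop:hyperbolic}.
\item[Step 3:] Decide whether $\Lambda(f)=\Lambda(f')$ in $\Loops(G)$.
\end{description}
The elements are conjugate exactly when Steps 2 and 3 both succeed.
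\end{algorithm}

Only the last step may fail to be effective, and it cannot be avoided.

\begin{theorem}\label{thm:equivalence}
For every finitely generated contracting group $G$, the conjugacy problem of $V(G)$ is Turing equivalent to the word problem of $\Loops(G)$.
\end{theorem}

\begin{proof}
Algorithm~\ref{alg:main} is one of the two reductions.
For the other, let $u$ and $v$ be sums of loops, and let $\|u\|$ and $\|v\|$ be the sums of their winding numbers.
Relation \eqref{eq:loops} replaces $n$ by $dn$, so $u\neq v$ unless $\|u\|\equiv\|v\|\pmod{d-1}$.
In that case choose $k\geq1$ with $\|u\|+k\equiv1\pmod{d-1}$.

Write $X=\{0,\dots,e\}$, and define $y\in V(G)$ by
\[
i\xi\mapsto0i\xi\quad(i<e),\qquad e0\xi\mapsto0e\xi,\qquad ei\xi\mapsto i\xi\quad(i>0).
\]
It preserves the lexicographic order, so it would be the identity on the cylinder of any periodic word.
Since it fixes only $0^\omega$ and $e^\omega$, the set $E(y)$ is empty.

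Partition $X^\omega$ into $\|u\|+k$ cylinders.
Let $f_u$ act as a copy of $y$ on each of $k$ of them, and let it permute the others rigidly so that $\Lambda(f_u)=u$.
Define $f_v$ in the same way.
The hyperbolic parts of $f_u$ and $f_v$ are conjugate, so $f_u$ and $f_v$ are conjugate if and only if $u=v$.
\end{proof}

\section{The word problem of the loops monoid}

Here we carry out Step 3 when winding numbers grow along finitely many geometric progressions.

\subsection{Thin groups}

\begin{definition}
The group $G$ is \textbf{thin} if, for each $g\in G$, the set $\OS(g)$ is finite and the lengths of the orbits of $g$ on $X^*$ lie in finitely many geometric progressions.
\end{definition}

An automorphism $g$ is \textbf{bounded} if it has finitely many sections and the number of words $u$ of length $n$ with $g|_u\neq1$ is bounded independently of $n$.
A group is \textbf{generated by a bounded automaton} if it is self-similar and generated by finitely many bounded automorphisms.
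Such a group consists of bounded automorphisms and is contracting \cite{BN,Nek05}, and every bounded automorphism has a finite orbit-signalizer \cite{BBSZ}.

\begin{proposition}\label{prop:thin}
A contracting group $G$ is thin in each of the following cases.
\begin{enumerate}
\item $G$ is generated by a bounded automaton.
\item $G$ is a torsion group.
\item All orbit-signalizers are finite and $G$ acts on $X$ through a $p$-group, as it always does when $d=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (3) all orbit lengths are powers of $p$.
In case (2) the orbit lengths of $g$ divide its order, and $\OS(g)$ consists of sections of the finitely many powers of $g$.

In case (1), let $\theta(g)$ be the number of infinite words along which all sections of $g$ are non-trivial.
It is finite, and
\[
\theta(gh)\leq\theta(g)+\theta(h),\qquad\theta(g)=\sum_{x\in X}\theta(g|_x).
\]
If $\theta(g)=0$, then all sections of $g$ at some level are trivial, so $g$ has finite order.

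Form a finite graph on $\OS(g)$ as follows: for each vertex $a$ and each orbit $c$ of $a$ on $X$, choose $x_c\in c$ and draw an edge of weight $|c|$ from $a$ to $a^{|c|}|_{x_c}$.
The orbit lengths of $g$ are the products of the weights along the paths starting at $g$.
By the two formulas above, the sum of $\theta$ over the endpoints of the edges leaving $a$ is at most $\theta(a)$.
So $\theta$ is constant on each directed cycle.
If this constant is positive, then every other edge leaving a vertex of the cycle ends where $\theta=0$.

Hence a path consists of a part without repeated vertices, then a part that runs around a single cycle, then a part on which $\theta=0$.
Any of these parts may be empty.
The first and last parts contribute finitely many products, and the claim follows.
\end{proof}

\subsection{Passing to a finite graph}

For the rest of this section $G$ is thin, and $u,v$ are sums of loops that we wish to compare.
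Let $\Omega$ be the union of the orbit-signalizers of the group elements written in $u$ and $v$.
Let $S$ be a finite subset of $G$ that is closed under sections and contains $\Nuc\cup\Omega$.

Conjugacy in $G$ is not available to us, so we replace it by a computable relation.
Let $\approx$ be the equivalence relation on $\Omega$ generated by the pairs $(g,k^{-1}gk)$ with $k\in S$ and both entries in $\Omega$.
Define a finite weighted graph $\Delta$ on $\Omega/{\approx}$ by drawing an edge of weight $|c|$ from the class of $g$ to the class of $g^{|c|}|_{x_c}$, for each orbit $c$ of $g$ on $X$.
By \eqref{eq:conj}, applied with $k=g$ and with general $k\in S$, this does not depend on the letters $x_c$ or on the representative $g$.

Let $\widetilde\Delta$ be the graph whose vertices are the pairs $(a,n)$, with $a$ a vertex of $\Delta$ and $n\geq1$.
It has an edge $(a,n)\to(a',n\ell)$ for each edge $a\to a'$ of weight $\ell$.
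We regard $u$ and $v$ as sums of vertices of $\widetilde\Delta$.

\begin{lemma}\label{lem:finite}
We have $u=v$ in $\Loops(G)$ if and only if $u=v$ in $M(\widetilde\Delta)$.
\end{lemma}

\begin{proof}
The relations of $M(\widetilde\Delta)$ hold in $\Loops(G)$, which gives one implication.

Suppose that $g$ and $g'=k^{-1}gk$ lie in $\Omega$, with $k\in G$.
We claim that $(g,n)=(g',n)$ in $M(\widetilde\Delta)$ for all $n$.
By contraction, all sections of $k$ at some level $m$ lie in $S$, and we use induction on $m$.
If $m=0$ then $g\approx g'$.
Otherwise, expand $(g,n)$ using letters $x_c$ and expand $(g',n)$ using the letters $x_ck$.
By \eqref{eq:conj}, corresponding summands are conjugate by $k|_{x_c}$, and the inductive hypothesis applies to them.

Now let $u=v$ in $\Loops(G)$.
By Theorem~\ref{thm:AMP} they have a common descendant.
As $\Omega$ is closed under taking children, the expansions leading to it can be performed in $\widetilde\Delta$.
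They produce two sums whose terms can be matched so as to have equal winding numbers and conjugate elements of $\Omega$.
By the claim, these sums are equal in $M(\widetilde\Delta)$.
\end{proof}

\subsection{Periodicity of the winding numbers}

Let $H=H_u\cup H_v$, computed in $\widetilde\Delta$.
For $N\geq1$, let $H_{<N}$ and $H_{\geq N}$ be its subsets defined by the corresponding conditions on the winding number.
The first is finite, and no edge leaves the second.
A \textbf{ray} of ratio $m\geq2$ is a set of vertices $\{(a,cm^k)\mid k\in\N\}$.

\begin{lemma}\label{lem:rays}
One can compute $N$, the set $H_{<N}$ and a partition of $H_{\geq N}$ into rays $P_1,\dots,P_J$ with the following properties.
\begin{enumerate}
\item Each of $H_u\cap H_{\geq N}$ and $H_v\cap H_{\geq N}$ is a union of some of the $P_j$.
\item Let $t$ send each vertex of each $P_j$ to the next one. Then $t$ commutes with $\Phi$ on $\Z[H_{\geq N}]$.
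\end{enumerate}
\end{lemma}

\begin{proof}
The paths between two given vertices of $\Delta$ form a regular language.
By Parikh's theorem \cite{Parikh}, the vectors counting their edges form a computable semilinear set.
So $H_u$ and $H_v$ are computable finite unions of sets
\[
\{(a,\,c\,m_1^{k_1}\cdots m_s^{k_s})\mid k_1,\dots,k_s\in\N\},\qquad m_i\geq2.
\]
Each winding number in $H$ is a winding number of $u$ or $v$ times an orbit length of the corresponding group element.
By thinness, only $O(\log x)$ of them are smaller than $x$.
Two multiplicatively independent $m_i$ in the same set would produce on the order of $\log^2x$ such numbers.
Thus the $m_i$ in each set are powers of a single integer.
An additive submonoid of $\N$ with given generators agrees with an arithmetic progression outside a computable finite set.
Hence $H_u$ and $H_v$ are computable unions of finitely many vertices and finitely many rays.

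A ray of ratio $m$ splits into $i$ rays of ratio $m^i$.
So we may assume that any two of our ratios are equal or multiplicatively independent.
Rays with the same ratio are disjoint or nested.
Rays with independent ratios share at most one vertex, which can be found from prime factorizations.
Take $N$ larger than the winding numbers of these shared vertices, of the finitely many separate vertices, and of the initial vertices of the rays.
Then the parts of our rays lying in $H_{\geq N}$ are pairwise equal or disjoint, and each has the form
\begin{equation}\label{eq:ray}
\{(a,n)\mid n\geq N,\ n\in c\,m^{\Z}\}.
\end{equation}
These are the $P_j$, and (1) holds.

An edge of $\Delta$ starting at the vertex under $P_j$ carries $P_j$ to a ray $P\subseteq H_{\geq N}$ with the same ratio $m$.
The ray $P$ meets each $P_i$ of a different ratio at most once, so it meets some $P_i$ of ratio $m$.
By \eqref{eq:ray}, it is contained in that $P_i$.
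On both $P_j$ and $P_i$ the map $t$ multiplies winding numbers by $m$, which proves (2).
\end{proof}

\subsection{Solving the word problem}

\begin{theorem}\label{thm:solvable}
If $G$ is a finitely generated, contracting, thin group, then $V(G)$ has solvable conjugacy problem.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:equivalence} and Lemma~\ref{lem:finite}, it suffices to decide conditions (a) and (b) of Lemma~\ref{lem:criterion} in $\widetilde\Delta$.

\textit{Condition (a).}
Collapse each ray $P_j$ to a vertex.
By Lemma~\ref{lem:rays} this turns $H$ into a finite graph, every path of which lifts to $H$ from any vertex above its origin.
Moreover, $H_u$ and $H_v$ are unions of fibers.
So (a) can be checked in this finite graph.

\textit{Condition (b).}
By Lemma~\ref{lem:rays} we have $\Z[H]=\Z[H_{<N}]\oplus\Z[t]^J$, and $\Phi$ is a $\Z[t]$-linear endomorphism of the second summand.
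Thus $(1-\Phi)\Z[H]=A+R$, where $A$ is a subgroup of $\Z[H]$ and $R$ is a $\Z[t]$-submodule of $\Z[t]^J$, both with explicit finite generating sets.
Let $F_i\subseteq\Z[t]^J$ be the subgroup of vectors of degree at most $i$.
Choose $D\geq1$ so that $u-v$ and all these generators lie in $\Z[H_{<N}]\oplus F_D$.
Then $u-v\in A+R$ if and only if $u-v\in A+(R\cap F_D)$.
This is a question of linear algebra over $\Z$, once $R\cap F_D$ is known.

Let $R_0$ be the subgroup spanned by the generators of $R$, and put
\[
R_{i+1}=R_i+t\,(R_i\cap F_{D-1}).
\]
This is an ascending chain in the finitely generated abelian group $F_D$.
So we eventually find $i$ with $R_{i+1}=R_i$, and we claim that then $R_i=R\cap F_D$.
Any $r\in R\cap F_D$ can be written as $\sum_{j=0}^{e}t^jr_j$ with $r_j\in R_i$.
If $e\geq1$, then $t^er_e$ has degree at most $D+e-1$, so $r_e\in F_{D-1}$ and $tr_e\in R_i$.
We can therefore lower $e$ by one.
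Eventually $e=0$, so $r\in R_i$.
\end{proof}

Together with Proposition~\ref{prop:thin}, this gives the first result announced in the title.

\begin{corollary}
The group $V(G)$ has solvable conjugacy problem whenever $G$ is generated by a bounded automaton, or is a finitely generated contracting torsion group, or is a finitely generated contracting group over two letters with finite orbit-signalizers.
In particular, R\"over's group has solvable conjugacy problem.
\end{corollary}

Further examples of groups generated by bounded automata are the Gupta--Sidki groups, the Basilica group and the iterated monodromy groups of post-critically finite polynomials, in their standard actions (see \cite{BBSZ,Nek05}).

\section{Winding numbers as counters}

We finally show that two independent directions of growth for the winding numbers are enough to simulate a computation.

\subsection{The rules of a machine}

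A \textbf{two-counter machine} has a finite set of states, one of which is a halting state $q_*$, and two counters with values in $\N$.
It is convenient to name the counters $2$ and $3$.
Every state $q\neq q_*$ carries one instruction of one of these forms, with $m\in\{2,3\}$:
\begin{itemize}
\item increase counter $m$ by one and go to $q'$;
\item if counter $m$ is positive, decrease it by one and go to $q'$; otherwise go to $q''$.
\end{itemize}
By Minsky's theorem \cite{Minsky}, there is such a machine for which no algorithm decides whether a given configuration leads to $q_*$.
We fix one.

Assign distinct primes $p_q\geq5$ to the states.
The \textbf{code} of the configuration with state $q$ and counter values $i,j$ is $p_q2^i3^j$.
Let $\Sigma=\{2^i3^j\mid i,j\in\N\}$, and note that no element of $\Sigma$ is a code.

A \textbf{rule} $\rho=(A_\rho;\,m_1,\dots,m_s)$ consists of a list $A_\rho$ of one or two integers greater than $1$ and of a list of \textit{multipliers}, which is $(2)$, $(3)$ or $(2,3)$.
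Let $\Sigma_\rho\subseteq\Sigma$ be the multiplicative monoid generated by the multipliers.
We use the following rules:
\begin{itemize}
\item the three rules $((2);2,3)$, $((3);2,3)$ and $((p_{q_*});2,3)$;
\item for each instruction of the first form, the rule $((p_q,\,mp_{q'});2,3)$;
\item for each instruction of the second form, the rules $((mp_q,\,p_{q'});2,3)$ and $((p_q,\,p_{q''});\,6/m)$.
\end{itemize}
As $\rho$ ranges over the rules with $A_\rho=(\alpha,\beta)$ and $n$ ranges over $\Sigma_\rho$, the pairs $(\alpha n,\beta n)$ are exactly the codes of a configuration and of its successor.
The test for zero is expressed by omitting the multiplier $m$.

\subsection{An abelian contracting group}

For each rule $\rho$ with multipliers $m_1,\dots,m_s$ we define automorphisms $a_{\rho,0},\dots,a_{\rho,s}$.
Each has its own block of letters, and it fixes every letter outside its block with trivial section.
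The alphabet $X$ is the disjoint union of the blocks, with one spare letter added if necessary to make $d$ odd.
\begin{itemize}
\item On its block, $a_{\rho,0}$ has one cycle of length $\alpha$ for each entry $\alpha$ of $A_\rho$, with trivial sections.
It also has one fixed letter, at which its section is $a_{\rho,0}$.
\item For $i\geq1$, on its block $a_{\rho,i}$ has one cycle of length $m_i$, with section $a_{\rho,i}$ at one letter and trivial sections at the others.
It also has one fixed letter, at which its section is $a_{\rho,i-1}$.
\end{itemize}
Let $G$ be the self-similar group that these automorphisms generate.

\begin{lemma}\label{lem:abelian}
The group $G$ is abelian and contracting, and all its orbit-signalizers are finite.
\end{lemma}

\begin{proof}
The generators have disjoint supports, so $G$ is the direct product of the cyclic groups that they generate.
The order of $a_{\rho,0}$ is the least common multiple of the entries of $A_\rho$.
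At a letter in the block of a generator $a$, the section of $g\in G$ is that of its component $a^e$.

The sections of $a_{\rho,0}^e$ at letters are $1$ and $a_{\rho,0}^e$.
For $i\geq1$, those of $a_{\rho,i}^e$ are $1$, $a_{\rho,i-1}^e$, and the powers of $a_{\rho,i}$ with exponents $\lfloor e/m_i\rfloor$ and $\lceil e/m_i\rceil$.
When $|e|\geq2$, the last two exponents are smaller than $e$ in absolute value.
So all deep enough sections of $g$ lie in the finite set formed by the groups $\langle a_{\rho,0}\rangle$ and the elements $a_{\rho,i}^{\pm1}$, and this set is closed under sections.

The children of $a_{\rho,0}^e$ are $1$ and $a_{\rho,0}^e$.
For $i\geq1$, the children of $a_{\rho,i}^e$ are $1$, $a_{\rho,i-1}^e$, and either $a_{\rho,i}^{e/m_i}$ or $a_{\rho,i}^e$ according to whether the prime $m_i$ divides $e$.
Exponents never grow, so $\OS(g)$ is finite.
\end{proof}

\subsection{Simulating the machine}

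Write $T(n)=L(1,n)$.
Since $G$ is abelian, loops with different group elements are different.
For the identity and the generators, the relations \eqref{eq:loops} are
\begin{align}
T(n)&=d\,T(n),\label{eq:T}\\
L(a_{\rho,0},n)&=L(a_{\rho,0},n)+\sum_{\alpha\in A_\rho}T(\alpha n)+\Big(d-1-\sum_{\alpha\in A_\rho}\alpha\Big)T(n),\label{eq:b}\\
L(a_{\rho,i},n)&=L(a_{\rho,i},m_in)+L(a_{\rho,i-1},n)+(d-1-m_i)\,T(n)\quad(i\geq1).\label{eq:a}
\end{align}
The coefficients of $T(n)$ are positive because there is more than one block.
Let $Y=\sum_\rho L(a_{\rho,s},1)$, where $s$ is the number of multipliers of $\rho$.

\begin{proposition}\label{prop:simulation}
Let $z$ be the code of a configuration.
Then $Y+T(z)=Y+z\,T(1)$ in $\Loops(G)$ if and only if that configuration leads to $q_*$.
\end{proposition}

\begin{proof}
Let $H=H_Y$.
By \eqref{eq:a} and \eqref{eq:b}, we have $L(a_{\rho,0},n)\in H$ exactly when $n\in\Sigma_\rho$.
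Every loop of $H$ other than the loops $T(n)$ is some $L(a_{\rho,i},n)$ with $n\in\Sigma$.
Also, $H$ contains $T(n)$ for all $n\in\Sigma$ and for all codes $n$.
So the loops reachable from either side of the proposed equality are exactly those of $H$, and condition (a) of Lemma~\ref{lem:criterion} holds.
Put
\[
K=\Z[H]/(1-\Phi)\Z[H],\qquad\tau(n)=T(n)-n\,T(1).
\]
By that lemma, the equality holds if and only if $\tau(z)=0$ in $K$.

In $K$, relations \eqref{eq:T} and \eqref{eq:b} give
\[
\sum_{\alpha\in A_\rho}\big(T(\alpha n)-\alpha\,T(n)\big)=0\qquad(n\in\Sigma_\rho).
\]
For the first two rules this says that $T(2n)=2T(n)$ and $T(3n)=3T(n)$ for all $n\in\Sigma$.
Hence $T(n)=nT(1)$ for $n\in\Sigma$, and the displayed relation becomes $\sum_{\alpha\in A_\rho}\tau(\alpha n)=0$.
So $\tau$ vanishes on the codes with state $q_*$, and it changes sign at each step of the machine.
If $z$ leads to $q_*$, it follows that $\tau(z)=0$.

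For the converse, define $\chi\colon\Z[H]\to\Z/2\Z$ by sending $T(n)$ to $1$ when $n$ is the code of a configuration that never reaches $q_*$, and by sending all other loops to $0$.
We check that $\chi$ respects the relation at each loop of $H$.
It respects \eqref{eq:T} because $d$ is odd.
It vanishes on every term of \eqref{eq:a}, because $n\in\Sigma$ there.
In \eqref{eq:b} we have $n\in\Sigma_\rho$, so only the terms $T(\alpha n)$ can contribute.
For the first three rules they contribute $0$.
For the other rules they are the codes of a configuration and of its successor, which either both reach $q_*$ or both do not, so their contributions cancel.
Thus $\chi$ is defined on $K$.
If $z$ does not lead to $q_*$, then $\chi(\tau(z))=1$, so $\tau(z)\neq0$.
\end{proof}

\begin{theorem}\label{thm:unsolvable}
There is a finitely generated, abelian, contracting group $G$, all of whose orbit-signalizers are finite, such that $V(G)$ has unsolvable conjugacy problem.
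\end{theorem}

\begin{proof}
Take the group of Lemma~\ref{lem:abelian}.
The word problem of $\Loops(G)$ is unsolvable by Proposition~\ref{prop:simulation} and the choice of the machine.
Now apply Theorem~\ref{thm:equivalence}.
\end{proof}

\begin{remark}
This group $V(G)$ is finitely presented \cite{Nek18}, and its word and order problems are solvable.
Indeed, $f$ has finite order exactly when $W(f)$ is empty and the group elements in the loops of $f$ have finite order, which is easy to check in $G$.
The orbit lengths of each element of $G$ lie in finitely many sets $\{c\,2^i3^j\mid i,j\in\N\}$.
So Theorem~\ref{thm:solvable} fails as soon as geometric progressions are allowed to have two ratios.
\end{remark}

\begin{thebibliography}{AGOP98}

\bibitem[AGOP98]{AGOP} P. Ara, K. R. Goodearl, K. C. O'Meara and E. Pardo. ``Separative cancellation for projective modules over exchange rings''. \textit{Israel J. Math.} 105 (1998).

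\bibitem[AMP07]{AMP} P. Ara, M. A. Moreno and E. Pardo. ``Nonstable $K$-theory for graph algebras''. \textit{Algebr. Represent. Theory} 10 (2007).

\bibitem[Aro18]{Aroca} J. Aroca. ``The conjugacy problem for symmetric Thompson-like groups''. \textit{Israel J. Math.} (2018).

\bibitem[BBSZ13]{BBSZ} I. V. Bondarenko, N. V. Bondarenko, S. N. Sidki and F. R. Zapata. ``On the conjugacy problem for finite-state automorphisms of regular rooted trees''. \textit{Groups Geom. Dyn.} 7 (2013), 323--355.

\bibitem[BDR16]{BDR} N. Barker, A. J. Duncan and D. M. Robertson. ``The power conjugacy problem in Higman--Thompson groups''. \textit{Internat. J. Algebra Comput.} 26 (2016).

\bibitem[BM14]{BM14} J. Belk and F. Matucci. ``Conjugacy and dynamics in Thompson's groups''. \textit{Geom. Dedicata} 169 (2014), 239--261.

\bibitem[BM20]{BaMi} L. Bartholdi and I. Mitrofanov. ``The word and order problems for self-similar and automata groups''. \textit{Groups Geom. Dyn.} 14 (2020), 705--728.

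\bibitem[BN03]{BN} I. Bondarenko and V. Nekrashevych. ``Post-critically finite self-similar groups''. \textit{Algebra Discrete Math.} (2003), no. 4.

\bibitem[GL21]{GL} G. Goffer and W. Lederle. ``Conjugacy and dynamics in almost automorphism groups of trees''. \textit{Internat. J. Algebra Comput.} 31 (2021).

\bibitem[Hig74]{Higman} G. Higman. \textit{Finitely presented infinite simple groups}. Notes on Pure Mathematics 8, Australian National University, 1974.

\bibitem[KM12]{KM} M. Kassabov and F. Matucci. ``The simultaneous conjugacy problem in groups of piecewise linear functions''. \textit{Groups Geom. Dyn.} 6 (2012).

\bibitem[Min67]{Minsky} M. L. Minsky. \textit{Computation: finite and infinite machines}. Prentice-Hall, 1967.

\bibitem[Nek04]{Nek04} V. Nekrashevych. ``Cuntz--Pimsner algebras of group actions''. \textit{J. Operator Theory} 52 (2004).

\bibitem[Nek05]{Nek05} V. Nekrashevych. \textit{Self-similar groups}. Mathematical Surveys and Monographs 117, American Mathematical Society, 2005.

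\bibitem[Nek18]{Nek18} V. Nekrashevych. ``Finitely presented groups associated with expanding maps''. In: \textit{Geometric and cohomological group theory}, London Math. Soc. Lecture Note Ser. 444, 2018.

\bibitem[Par66]{Parikh} R. J. Parikh. ``On context-free languages''. \textit{J. ACM} 13 (1966).

\bibitem[R\"ov99]{Rover} C. E. R\"over. ``Constructing finitely presented simple groups that contain Grigorchuk groups''. \textit{J. Algebra} 220 (1999).

\bibitem[Sco84]{Scott} E. A. Scott. ``A finitely presented simple group with unsolvable conjugacy problem''. \textit{J. Algebra} 90 (1984).

\bibitem[Tar25]{Tar25} M. Tarocchi. ``Topological Full Groups of Irreducible Edge Shifts have Solvable Conjugacy Problem''. arXiv preprint, August 2025.

\end{thebibliography}

\end{document}
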